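# Width of the chaotic layer in the adiabatic limit: maxima due to marginal resonances of all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The half-width $y_b$ of the chaotic layer of the separatrix map is found in the adiabatic limit $\lambda\to0$ for all values of the phase parameter $c$, with proofs of matching upper and lower bounds. Every marginal resonance $c\approx2\pi k/q$ is shown to produce a peak followed by a discontinuous drop, and its shape, location and height are determined. For $q=1$ the known integer peak $2e/\lambda$ is recovered. For $q\ge2$ the height is $P_q/(2\sin(\pi k/q))$, where $P_q>2$ depends on $q$ only. The half-integer peak is obtained in closed form and rises 31% above the non-resonant level. The excess $P_q-2$ decreases as $q^{-2}$, with separate constants for odd and even $q$. The results are also proved for the rotations of the driven pendulum itself, without assuming the separatrix map approximation.

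**Key words:** Hamiltonian dynamics, chaotic layer, separatrix map, marginal resonance, invariant curves.

## 1. Introduction

A chaotic layer widens when it absorbs a resonance lying at its edge, and narrows abruptly when that resonance breaks away [1, 2]. For integer marginal resonances the resulting peaks have been studied by two methods. Shevchenko [2] used a pendulum model of the marginal resonance. Soskin and Mannella [3] used a resonance Hamiltonian and obtained the peaks to leading order at low frequency. In [4] Shevchenko compared the methods and rederived the adiabatic peak from the separatrix map: its height is $2e/\lambda$, and it is located at $c=2\pi m+\lambda\ln(2/\lambda)$. These derivations are not rigorous.

Less is known between the integer peaks. The estimate $y_b\approx1/|\sin(c/2)|$ was derived heuristically in [5]. The computations reported there show further peaks at fractional resonances, with deviations of up to about 30%, which that estimate does not describe. Vecheslavov [6] studied the edge of the layer by means of resonance invariants of the first three orders and the overlap criterion. I know of no earlier formula for the limiting heights of the fractional peaks. The rigorous results [7, 8] are suited to fast perturbations; the lower bound $y_b>3\lambda/4$ of [7], for example, vanishes with $\lambda$.

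The present paper treats all resonances, integer and fractional, together with the non-resonant values of $c$. Two ingredients are borrowed. The rule that selects the bounding level curve of a resonance Hamiltonian was proposed for integer resonances in [3]. The reductions to Moser's theorem in Section 5 are of the kind developed by Ortega [9, 10]. The new results are the fractional peaks, the proof that the selection rule gives the true width at every order, and the extension to the continuous system.

## 2. The perturbed pendulum and the separatrix map

We use the model of [4], in units where the small oscillations have frequency 1:

$$H=\frac{p^2}{2}-(1-2\varepsilon\cos\tau)\cos\varphi,\qquad \dot\tau=\lambda. \tag{1}$$

Its separatrix map [1, 2] is

$$y'=y+\sin x,\qquad x'=x+c-\lambda\ln|y'|\pmod{2\pi}. \tag{2}$$

Here $w=Wy$ is the energy, counted from the separatrix, at the top $\varphi=\pi$. The angle $x-\pi$ is the value of $\tau$ at the next passage through the bottom, and

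$$W=\frac{4\pi\varepsilon\lambda^2}{\sinh(\pi\lambda/2)},\qquad c=\lambda\ln\frac{32}{W}. \tag{3}$$

In map (2) we regard $\lambda$ and $c$ as independent parameters.

A *border* is a simple closed curve $\Gamma\subset\{y>0\}$ that encircles the cylinder and is mapped onto itself. The half-width of the layer is

$$y_b=\inf_\Gamma\,\max_\Gamma y .$$

The symmetry $(x,y)\to(x+\pi,-y)$ gives the same value for $y<0$. The inverse map is a homeomorphism of $\{y>0\}$ onto $\{y+\sin x>0\}$ that preserves the upper end of the cylinder. It therefore maps the region above $\Gamma$ onto itself, so an orbit starting below a border never gets above it.

To put the map in a convenient form, choose $\gamma\in[\lambda,\,2\pi-\lambda/4]$ such that

$$\gamma-\lambda\ln A\equiv c\pmod{2\pi},\qquad A=2\sin(\gamma/2). \tag{4}$$

This is possible for small $\lambda$, because across that interval the left side grows by $2\pi+\lambda(\ln4-5/4)+O(\lambda^3)>2\pi$. Any solution may be used. Set

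$$\theta=x-\gamma/2,\qquad z=Ay,\qquad J=z+\cos\theta .$$

Then (2) becomes, exactly,

$$z'=J-\cos(\theta+\gamma),\qquad \theta'=\theta+\gamma-\lambda\ln|z'|. \tag{5}$$

Denote this map by $S$. For $z'>0$ it factors as

$$S=\Phi^\lambda\circ R_\gamma . \tag{6}$$

Here $R_\gamma(\theta,J)=(\theta+\gamma,J)$, and $\Phi^t$ is the flow of the Hamiltonian $\psi(J-\cos\theta)$, where

$$\psi(z)=z-z\ln z .$$

The vector field of a Hamiltonian $K$ is written $X_K=(\partial_JK,-\partial_\theta K)$.

## 3. Formulas for the width and its maxima

Fix an integer $q\ge1$ and a real detuning $s$, with $s\neq0$ if $q=1$. The resonance Hamiltonian is

$$K(\theta,J)=sJ+\frac1q\sum_{j=0}^{q-1}\psi(z_j),\qquad z_j=J-\cos\Big(\theta+\frac{2\pi j}{q}\Big). \tag{7}$$

It has period $2\pi/q$ in $\theta$. It is analytic in the domain

$$D=\{J>b(\theta)\},\qquad b(\theta)=\max_j\cos(\theta+2\pi j/q),$$

and continuous up to the boundary. That boundary consists of arcs of the singular line $z=0$ and of its rotated copies.

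As $J$ grows from $b(\theta)$, the derivative $\partial_JK$ decreases strictly from $+\infty$ to $-\infty$. Put

$$M(\theta)=\max_JK,\qquad B(\theta)=K(\theta,b(\theta)),\qquad \kappa_*=\min M,\qquad \kappa_b=\max B .$$

The level $K=\kappa$ has an upper branch $J_+(\theta,\kappa)$, defined for $\kappa\le M(\theta)$, and a lower branch $J_-(\theta,\kappa)$, defined for $B(\theta)\le\kappa\le M(\theta)$. The level $\kappa_*$ is the separatrix of the marginal resonance.

We show in Section 4 that there is a unique $s_q$ with $\kappa_b>\kappa_*$ for $s<s_q$ and $\kappa_b<\kappa_*$ for $s>s_q$. In the first case the resonance cell meets the boundary of $D$. In the second it is detached. Define

$$Z_q(s)=\begin{cases}\max_\theta\,[J_+(\theta,\kappa_*)-\cos\theta],& s\le s_q,\\[2pt] \max_\theta\,[J_-(\theta,\kappa_b)-\cos\theta],& s>s_q,\end{cases}\qquad P_q=Z_q(s_q). \tag{8}$$

**Theorem 1.** *Let $\lambda\to0$ along a sequence, with $c$ depending on $\lambda$ in any way.*

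*(a) If $|e^{in\gamma}-1|/\lambda\to\infty$ for every $n\ge1$, then $Ay_b\to2$.*

*(b) Let $k/q\in[0,1]$ be irreducible, and let $(\gamma-2\pi k/q)/\lambda$ tend to a finite limit $s$. If $s\ne s_q$, then $Ay_b\to Z_q(s)$. If $s=s_q$, then $\limsup Ay_b\le P_q$.*

*The same statements hold with $y_b$ replaced by the supremum of $y$ over the orbits that start on $y=0$.*

Every sequence has a subsequence of type (a) or (b), so all values of $c$ are covered.

**Theorem 2.** *Let $q\ge2$.*

*(a) The function $Z_q$ is continuous and strictly increasing for $s\le s_q$, and $\sup_{s>s_q}Z_q(s)<P_q$. Moreover $P_q>2$ and $Z_q(\pm\infty)=2$. For odd $q$ and large positive $s$, one has $Z_q(s)<2$.*

*(b) Let $\beta\approx0.9071$ be the positive root of $\cosh\beta-\beta\sinh\beta=1/2$. Then*

$$s_2=-\ln\sinh\beta,\qquad P_2=\frac{e}{\sinh\beta}\approx2.622 .$$

*(c) The quantity $q^2(P_q-2)$ tends to a positive constant $C_{\rm odd}$ along odd $q$, and to a positive constant $C_{\rm even}$ along even $q$. These constants are given by (16) below.*

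Thus each fractional resonance produces a peak whose location and height are

$$c=\frac{2\pi k}{q}+\lambda\Big[s_q-\ln\Big(2\sin\frac{\pi k}{q}\Big)\Big]+o(\lambda),\qquad y_b\to\frac{P_q}{2\sin(\pi k/q)} . \tag{9}$$

If instead $c\to c_0$ with $c_0/2\pi$ irrational, then $y_b\to1/|\sin(c_0/2)|$, with no Diophantine condition. The upper envelope of the width is therefore the curve of [5] with a spike at every rational point.

The half-integer peak is at $c\approx\pi-0.729\lambda$. Its height is $1.311$, against a background of $1$. This is consistent with the deviations of up to about 30% reported in [5].

Finally, the map approximation can be removed. For system (1), call a border any invariant torus in $\{p>0\}$ that separates $p\le0$ from large positive $p$ in the space $(\varphi,\tau,p)$. Let $w_b$ be the infimum, over all borders, of the maximum of $w=p^2/2$ on the section $\varphi=\pi$.

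**Theorem 3.** *Let $\lambda\to0$ and $0<\varepsilon\le\lambda^2$, with $W$ and $c$ given by (3). Then statements (a) and (b) of Theorem 1 hold with $w_b/W$ in place of $y_b$.*

Since $W=8\varepsilon\lambda(1+O(\lambda^2))$, the fractional peaks of the pendulum as $\varepsilon\to0$ are given, for each fixed $m=0,1,\dots$, by

$$\lambda\Big[\ln\frac{8\sin(\pi k/q)}{\varepsilon\lambda}-s_q+o(1)\Big]=2\pi\Big(m+\frac kq\Big),\qquad w_b\sim\frac{4P_q\,\varepsilon\lambda}{\sin(\pi k/q)} . \tag{10}$$

The energy is measured at the top, so the bending of the layer [4, 5] does not enter.

## 4. The resonance cells and the heights of the peaks

### Integer resonances

For $q=1$ we have $K=s\cos\theta+z(s+1-\ln z)$. Hence $M=e^s+s\cos\theta$ and $B=s\cos\theta$. The inequality $\kappa_b>\kappa_*$ reads $e^s<2|s|$, so $s_1$ is the root of $e^s=-2s$.

Put $\Lambda=e^s/|s|$. By (4), $\Lambda$ is the limit of $\lambda e^{c/\lambda}$ when $c$ is reduced modulo $2\pi$ to be near zero. By (8), the limit $Y$ of $\lambda y_b$ satisfies

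$$Y\Big(1+\ln\frac\Lambda Y\Big)=\begin{cases}\Lambda-2&\text{(larger root), if }\Lambda<2,\\ 2&\text{(smaller root), if }\Lambda>2.\end{cases}$$

At $\Lambda=2$ the value of $Y$ drops from $2e$ to $2$. This is the peak found in [3, 4].

### Fractional resonances

Let $q\ge2$, and let $T_q$ be the Chebyshev polynomial. The identity $\prod_jz_j=2^{1-q}(T_q(J)-\cos q\theta)$ gives

$$\partial_JK=s+\ln2-\frac1q\ln\big(2T_q(J)-2\cos q\theta\big). \tag{11}$$

Next, $\partial_\theta K=-q^{-1}\sum_j\sin(\theta+2\pi j/q)\ln z_j$ tends to zero as $J\to\infty$, because the sines sum to zero. Differentiating (11) in $\theta$ and integrating in $J$, we get

$$\partial_\theta K=\sin q\theta\int_J^\infty\frac{du}{T_q(u)-\cos q\theta}. \tag{12}$$

So $\partial_\theta K$ and $M'$ have the sign of $\sin q\theta$. The minimum of $M$ is attained at $\theta=0$, at a nondegenerate saddle $(0,J_*)$ with

$$T_q(J_*)=1+2^{q-1}e^{qs},\qquad J_*>1 .$$

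By (12),

$$K(\theta,J)\ge K(0,J)\quad\text{for }J\ge1, \tag{13}$$

and the inequality is strict unless $\cos q\theta=1$.

**Existence and uniqueness of $s_q$.** We have $d\kappa_*/ds=J_*>1$, while $\kappa_b$ is Lipschitz in $s$ with constant 1. Hence $\kappa_*-\kappa_b$ is strictly increasing.

As $s\to-\infty$, we have $\kappa_*\le s+1$, because $\psi\le1$, and $\kappa_b\ge s\cos(\pi/q)-O(1)$. As $s\to+\infty$, we have $\kappa_*\ge2s-O(1)$ and $\kappa_b\le s+1$. So the difference changes sign exactly once.

**Proof of Theorem 2(a).** By (13), $J_+(\theta,\kappa_*)>J_*$ away from the saddles. Differentiating $K=\kappa_*$ in $s$ gives

$$\partial_sJ_+=\frac{J_+-J_*}{|\partial_JK|}>0 .$$

At the saddles $J_+=J_*$, which also increases with $s$. Thus $Z_q$ is strictly increasing for $s\le s_q$. Its continuity follows from the strict concavity of $K$ in $J$.

Let $\hat J$ be the value of $J_*$ at $s=s_q$. If $q$ is odd, then $J_+(\pi,\kappa_*)>\hat J$. If $q$ is even, there is a saddle at $\theta=\pi$, and $J_+$ grows linearly in $|\theta-\pi|$ while $-\cos\theta$ decreases only quadratically. In both cases $P_q>1+\hat J>2$.

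For $s>s_q$, inequality (13) gives

$$K(\theta,\hat J)\ge\kappa_*(s_q)+(s-s_q)\hat J>\kappa_b(s_q)+(s-s_q)\ge\kappa_b(s).$$

Hence $J_-(\theta,\kappa_b)<\hat J$, and $Z_q(s)<1+\hat J$. This proves the drop.

On $|\theta|\le\pi/q$, the function $B-s\cos\theta$ is independent of $s$, bounded, even, and analytic near zero. For large $s$ it follows that $\kappa_b=B(0)=K(0,1)$. By (13), $J_-\le1$, with equality only where $\cos q\theta=1$. For odd $q$ this excludes $\theta=\pi$, so $Z_q<2$.

Finally, let $s_n\to\pm\infty$. By Theorem 1(b), whose proof does not use this paragraph, we can choose $\lambda_n\to0$ such that $\lambda_ns_n\to0$ and $|Ay_b-Z_q(s_n)|<1/n$ at $\gamma=2\pi/q+\lambda_ns_n$. This sequence is of type (a), so $Z_q(s_n)\to2$. ∎

**Proof of Theorem 2(b).** For $q=2$,

$$K=\tfrac12[f(z_0)+f(z_1)],\qquad f(z)=z(s+1-\ln z),$$

where $z_0,z_1\ge0$ and $|z_0-z_1|\le2$. The maximum of $f$ is $e^s$, attained at $z=e^s$. Hence $\kappa_b=e^s/2$ whenever $e^s\le2$.

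At the saddle, $z_0z_1=e^{2s}$ and $z_1-z_0=2$. Writing $z_{0,1}=e^{s\mp\beta}$, we obtain

$$e^s\sinh\beta=1,\qquad \kappa_*=e^s(\cosh\beta-\beta\sinh\beta).$$

The condition $\kappa_*=\kappa_b$ is the stated equation for $\beta$. Its root gives $e^s\approx0.965<2$, so it determines $s_2$.

On the critical level, $f(z_0)=e^s-f(z_1)\ge0$, that is, $z_0\le e^{s+1}$. Equality holds at $z_1=e^s$. This point is admissible, since $(e-1)e^s<2$. It lies on the upper branch, since $\partial_JK=-1/2$ there. Thus $P_2=e^{s_2+1}$. ∎

**Proof of Theorem 2(c).** Rescale by

$$\theta=\frac\phi q,\qquad J=1+\frac{\xi}{q^2},\qquad s=-\ln2+\frac\sigma q,\qquad \tilde K=q^3[K-K(0,1)].$$

The coefficient of $u^j$ in the polynomial $t_q(u)=T_q(1+u/q^2)$ is $\frac{2^j}{(2j)!}\prod_{i<j}(1-i^2/q^2)$. So $t_q(u)\to\cosh\sqrt{2u}$ locally uniformly, and $t_q(u)\ge1+u+u^2/8$ for $u\ge0$. Formulas (11) and (12) become

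$$\partial_\xi\tilde K=\sigma-\ln(2t_q(\xi)-2\cos\phi),\qquad \partial_\phi\tilde K=\sin\phi\int_\xi^\infty\frac{du}{t_q(u)-\cos\phi}. \tag{14}$$

For $|\phi|\le\pi$, the boundary of $D$ tends to $\xi=-\phi^2/2$.

Integrate the second formula along $\xi=0$, using dominated convergence, and then integrate the first in $\xi$. The logarithm is uniformly integrable, since at most two zeros of its argument, counted with multiplicity, approach the range of integration. Uniformly on bounded sets and up to the boundary, $\tilde K$ therefore tends to

$$K_\infty=\sigma\xi+2\sum_{n\ge1}\frac{1-\cos n\phi}{n^3}-\int_0^\xi\ln\big(2\cosh\sqrt{2u}-2\cos\phi\big)\,du . \tag{15}$$

The rescaled difference $\kappa_*-\kappa_b$ tends to

$$\max_{\xi\ge0}K_\infty(0,\xi)-\max_{|\phi|\le\pi}K_\infty(\phi,-\phi^2/2).$$

The first maximum is attained at some $\xi_*>0$, while $\xi\le0$ on the boundary. As before, this difference is strictly increasing in $\sigma$ and runs from $-\infty$ to $+\infty$. The critical values of $\sigma$ thus converge to its unique zero.

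At that zero, let $\xi_+(\phi)\ge\xi_*$ be the upper branch of the level $K_\infty=K_\infty(0,\xi_*)$, extended with period $2\pi$. By strict concavity in $\xi$, the rescaled upper separatrices converge to $\xi_+$ uniformly. In particular they are bounded, so the maximum in (8) is attained at $\theta=\pi+\chi/q$ with $\chi$ bounded. There

$$J_+-\cos\theta=2+q^{-2}\big[\xi_+(q\pi+\chi)-\chi^2/2+o(1)\big].$$

By (14), $\xi_+$ is largest at $\phi=\pi$. Hence

$$C_{\rm odd}=\xi_+(\pi),\qquad C_{\rm even}=\max_{|\chi|\le\pi}\big[\xi_+(\chi)-\chi^2/2\big], \tag{16}$$

and both constants are at least $\xi_*>0$. ∎

## 5. The upper bound: invariant curves

To prove Theorems 1 and 3 together, we allow additional terms $e_1$ and $e_2$ on the right-hand sides of the two equations (5). We assume the following.

- **(E1)** For bounded $z>0$, the step is defined and has $z'>0$ whenever $J-\cos(\theta+\gamma)$ exceeds a certain quantity $o(\lambda)$. Uniformly, $e_1=o(\lambda)$ and $e_2=o(\lambda)(1+|\ln z'|)$.
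- **(E2)** Where $z$ and $z'$ stay in a compact subset of $(0,\infty)$, the terms $e_1,e_2$ are $o(\lambda)$ in every $C^\ell$ norm.
- **(E3)** The map and its iterates have the intersection property: a simple closed curve encircling the cylinder meets its image.
- **(E4)** Given a border, an orbit with sufficiently small initial $z$ never exceeds the maximum of $z$ on that border.

Map (5) itself satisfies these conditions with $e_1=e_2=0$. Indeed, (E3) holds because the map is exact and area-preserving, and (E4) was shown in Section 2. It suffices to prove the bounds along subsequences, so we assume $\gamma\to\gamma_0$.

We use Moser's small twist theorem [11, 12] in the following form.

*There is an integer $\ell$, and for each interval $[r_1,r_2]$ a number $\delta_0>0$ independent of $\alpha\in\mathbb R$ and $h\in(0,1]$, with the following property. Suppose that the map*

$$\vartheta'=\vartheta+\alpha+h(r+f_1),\qquad r'=r+hf_2$$

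*of the annulus $r_1\le r\le r_2$ has the intersection property, and that $\|f_1\|_{C^\ell}+\|f_2\|_{C^\ell}<\delta_0$. Then it has an invariant curve encircling the annulus, on which it is conjugate to an irrational rotation.*

### Case (a)

Consider the annulus $1+\delta\le J\le1+2\delta$, and write $\zeta=(\theta,J)$. By (6) and (E2),

$$S\zeta=R_\gamma\zeta+\lambda V(\zeta)+o(\lambda),\qquad V=X_{\psi(z)}\circ R_\gamma=\sum_nV_n(J)e^{in\theta}.$$

The field $V$ is analytic, uniformly in $\gamma$. Its mean is $V_0=(\ln2-\operatorname{arcosh}J,\ 0)$, and the first component has nonzero derivative. Put

$$\tilde\zeta=\zeta+U(\zeta),\qquad U=-\lambda\sum_{0<|n|\le N}\frac{V_n(J)e^{in\theta}}{e^{in\gamma}-1}.$$

For fixed $N$, hypothesis (a) gives $U\to0$ in every $C^\ell$ norm. Hence $U\circ S=U\circ R_\gamma+o(\lambda)$, and in the new variables the map is

$$\tilde\zeta'=R_\gamma\tilde\zeta+\lambda V_0(\tilde J)+\lambda\sum_{|n|>N}V_n(\tilde J)e^{in\tilde\theta}+o(\lambda).$$

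Take $r=\ln2-\operatorname{arcosh}\tilde J$ and $h=\lambda$. Choose $N$ so large that the tail contributes less than $\delta_0/2$ to $f_1$ and $f_2$. Moser's theorem then gives a border with $z\le2+2\delta+o(1)$. Since $\delta$ is arbitrary, $\limsup Ay_b\le2$.

### The map near a resonance

Let $\gamma=2\pi k/q+\eta$ with $\eta\to0$. We distinguish two situations.

- If $\eta/\lambda\to s$, put $h=\lambda$ and $\mathcal K=K$.
- If $\eta/\lambda\to\pm\infty$, put $h=|\eta|$ and $\mathcal K=\pm J$.

In the product $S^q=(\Phi^\lambda R_\eta R_{2\pi k/q})^q$, collect the $q$ rotations $R_{2\pi k/q}$. Their product is the identity. Collecting them replaces the Hamiltonians of the $q$ factors $\Phi^\lambda$ by $\psi(z_j)$, and each $j$ occurs once because $k$ and $q$ are coprime. On compact subsets of $D$, in every $C^\ell$ norm, this gives

$$S^q=\mathrm{id}+qh\,X_{\mathcal K}+o(h),\qquad S^j=R_{2\pi jk/q}+O(h)\quad(0\le j<q). \tag{17}$$

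### Case (b)

If $s\le s_q$, consider the curves $J_+(\cdot,\kappa)$ with $\kappa<\kappa_*$. If $s>s_q$, consider the curves $J_-(\cdot,\kappa)$ with $\kappa_b<\kappa<\kappa_*$. In either case these are periodic trajectories of $X_K$ that lie in $D$ and encircle the cylinder.

Their period $\Pi(\kappa)$ is analytic in $\kappa$. It tends to infinity as $\kappa\uparrow\kappa_*$, because the curves approach an equilibrium. So $\Pi'\ne0$ on a dense set of levels.

Near such a level, use $r=2\pi/\Pi(K)$ and the angle $\vartheta$ proportional to the time along the trajectories. By (17), $S^q$ takes Moser's form, with small parameter $q\lambda$ and $f_1,f_2\to0$. It therefore has an invariant curve $\Gamma$ as close as we wish to that level.

The curve $S\Gamma$ is also invariant under $S^q$, and it meets $\Gamma$ by (E3). The $S^q$-orbit of a common point is dense in both curves. Hence $S\Gamma=\Gamma$, and $\Gamma$ is a border.

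Now let $\kappa\uparrow\kappa_*$ in the first case and $\kappa\downarrow\kappa_b$ in the second. The branches converge uniformly, and we obtain $\limsup Ay_b\le Z_q(s)$.

## 6. The lower bound: orbits leaving the separatrix

By (E4), it is enough to find orbits that start at an arbitrary $z\in(0,\lambda^2]$ and reach the claimed height. For map (5) itself the argument also allows the initial value $z=0$. This yields the last assertion of Theorem 1.

Suppose first that $\gamma_0/2\pi$ is irrational, and start at $\theta=0$. For each fixed $n\ge1$, the value of $z$ after $n$ steps tends to $1-\cos n\gamma_0>0$. The supremum of these numbers is 2, as required.

Now let $\gamma_0=2\pi k/q$, with $h$ and $\mathcal K$ as in Section 5, and put $\mathcal B(\theta)=\mathcal K(\theta,b(\theta))$. Expansion (17) fails on the boundary of $D$, which is where the orbits must start. The following lemma carries them into the interior.

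**Lemma.** *Let $|\theta^0|<\pi/q$ and $\mathcal B'(\theta^0)<0$. For every small $t>0$ there is a compact set $Q_t\subset D$ with the following property. For all sufficiently small $\lambda$, an orbit starting at $\theta=\theta^0$ with $z\le\lambda^2$ lies in $Q_t$ after $\lfloor t/h\rfloor$ iterations of $S^q$. As $t\to0$, the sets $Q_t$ shrink to the boundary point $(\theta^0,\cos\theta^0)$.*

*Proof.* Near that boundary point only $z_0=z$ is small. Let $\mathcal R(\theta,z)$ be $\mathcal K$ with the term containing $\psi(z_0)$ omitted, written in the canonical coordinates $(\theta,z)$. It is analytic near $(\theta^0,0)$, and $\mathcal R(\theta,0)=\mathcal B(\theta)$.

In $S^q$, only the last factor $\Phi^\lambda$ acts near the singular line, and this factor does not change $z$. The other factors are expanded as in (17). Using (E1), we find that the image $(\hat\theta,\hat z)$ under $S^q$ satisfies

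$$\hat z=z-qh\,\partial_\theta\mathcal R+o(h),\qquad |\hat\theta-\theta|\le Ch\,(1+|\ln\hat z|).$$

In a fixed neighbourhood of $(\theta^0,0)$ we thus have $c_1h\le\hat z-z\le c_2h$ with $c_1>0$. In particular, the last step is defined.

As long as the orbit stays in that neighbourhood, after $n\le t/h$ iterations we have

$$c_1nh\le z\le c_2nh+\lambda^2,$$

$$|\theta-\theta^0|\le Ch\sum_{i=1}^n\big(1+|\ln(c_1ih)|\big)\le C't\,(1+|\ln t|).$$

For small $t$, these bounds keep the orbit in the neighbourhood, by induction. Take for $Q_t$ the set

$$c_1t/2\le z\le2c_2t,\qquad |\theta-\theta^0|\le C't(1+|\ln t|).\qquad∎$$

Along a subsequence, the points reached in $Q_t$ converge to a point of $D$. From there, by (17) and the convergence of Euler's method, the $S^q$-orbit follows the trajectory of $X_{\mathcal K}$ through that point on any finite time interval on which the trajectory stays in $D$. The intermediate iterates follow all copies of this trajectory rotated by multiples of $2\pi/q$.

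It remains to choose $\theta^0$. By periodicity, any boundary point other than a corner, at which $\mathcal B'<0$, will do.

### Case (a)

Here $\mathcal K=\pm J$. Take $\theta^0=\pm\delta$, so that $\mathcal B'(\theta^0)=-\sin\delta<0$. The trajectory is a horizontal segment with $J\approx\cos\delta$. It runs from $\theta\approx\pm\delta$ to $\theta\approx\pm(2\pi/q-\delta)$. One of its rotated copies comes within $2\delta$ of $\theta=\pi$, so the orbit reaches $z\ge2-O(\delta^2)$. Letting $\delta\to0$ gives the bound.

### Case (b)

The function $B$ is analytic on $(-\pi/q,\pi/q)$ and is not constant. Indeed, $B=s\cos\theta$ with $s\neq0$ for $q=1$, and $B'\to-\infty$ as $\theta\uparrow\pi/q$ for $q\ge2$. Call a level $\kappa$ *regular* if it is neither a critical value of $B$ nor equal to $B(\pi/q)$. Regular levels are dense.

**The attached cell, $s<s_q$.** Let $\theta_*$ be a minimum point of $M$, and take a regular $\kappa\in(\kappa_*,\kappa_b)$. At both ends of the interval $[\theta_*,\theta_*+2\pi/q]$ we have $B<\kappa_*<\kappa$. Let $\theta^0$ be the last root of $B=\kappa$ in this interval. Then $B'(\theta^0)<0$, and $B<\kappa$ on the rest of the interval.

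For small $t$, every point of $Q_t$ lies on the lower branch of a level $\kappa'$ close to $\kappa$. Between that point and the right end of the interval we have $B<\kappa'$. The trajectory therefore moves to the right along the lower branch, inside $D$, until $M(\theta)=\kappa'$.

The turning point is not an equilibrium, because $\kappa_*<\kappa'<\max M$ implies $M'\neq0$ there. So the trajectory turns and, in finite time, traverses the whole upper branch over the part of the interval where $M>\kappa'$. Including the rotated copies and letting $t\to0$, we get

$$\liminf Ay_b\ge\sup_{\theta:\ M(\theta)>\kappa}\,[J_+(\theta,\kappa)-\cos\theta].$$

The set $\{M>\kappa_*\}$ is dense, so the right side tends to $Z_q(s)$ as $\kappa\downarrow\kappa_*$.

**The detached cell, $s>s_q$.** Fix $\theta$ with $B(\theta)<\kappa_b$; such angles are dense. Take a regular $\kappa\in(B(\theta),\kappa_b)$, and let $\theta^0$ be the nearest root of $B=\kappa$ to the left of $\theta$. Again $B'(\theta^0)<0$.

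Since $\kappa<\kappa_*$, there are no turning points. For small $t$, the trajectories from $Q_t$ follow the lower branch inside $D$ as far as the angle $\theta$. Hence

$$\liminf Ay_b\ge J_-(\theta,\kappa)-\cos\theta .$$

Letting $\kappa\uparrow\kappa_b$ and taking the supremum over $\theta$ gives $Z_q(s)$. This completes the proof of Theorem 1. ∎

## 7. The continuous system

To prove Theorem 3, we verify (E1)–(E4) for system (1). Put

$$u=|\cos(\varphi/2)|,\qquad E=\frac{p^2}{2}-2(1-2\varepsilon\cos\tau)u^2 .$$

At the top, $E=w$. While $p>0$, the angle $\varphi$ can serve as the independent variable:

$$\frac{dE}{d\varphi}=-\frac{4\varepsilon\lambda u^2\sin\tau}{p},\qquad \frac{d\tau}{d\varphi}=\frac\lambda p . \tag{18}$$

Since $W\le8\varepsilon\lambda$ and $A\ge\lambda/5$, bounded values of $z=Aw/W$ correspond to $w=O(\varepsilon)$.

### One half-turn

Follow a trajectory forward or backward from the top, where $0<w\le C\varepsilon$, to the adjacent bottom. Put $p_0^2=2w+4u^2$. As long as $p\ge p_0/2$, equation (18) gives $|dE/d\varphi|\le C\varepsilon\lambda u$, and so $|E-w|\le C\varepsilon\lambda u^2$. It follows that

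$$p=p_0\,(1+O(\varepsilon)), \tag{19}$$

and by continuation this holds on the whole half-turn. By the logarithmic asymptotics of the complete elliptic integral, the half-turn lasts

$$(1+O(\varepsilon))\int_0^\pi\frac{d\varphi}{p_0}=\frac12\ln\frac{32}{w}+O\Big(\varepsilon\ln\frac1w\Big). \tag{20}$$

Count time $t$ from the bottom, where the phase is $\bar\tau$. Let $t_0(\varphi)$ be the corresponding time on the unperturbed separatrix, so that $u=\operatorname{sech}t_0$. For $u^2\ge w$, (19) gives

$$\frac1p=\frac{1+O(\varepsilon+w/u^2)}{2u},\qquad t-t_0=O\big(\varepsilon|t_0|+w/u^2\big).$$

The range $u^2<w$ contributes $O(w)$ to $\int u^2\sin\tau\,d\varphi/p$. Therefore the energy changes over the half-turn by

$$-4\varepsilon\lambda\Big[\int\sin(\bar\tau+\lambda t_0)\operatorname{sech}^2t_0\,dt_0+O\Big(\varepsilon\ln\frac1\varepsilon\Big)\Big], \tag{21}$$

where the integral is over the corresponding half-line.

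### Condition (E1)

For the two half-turns adjacent to one bottom, the integrals in (21) add up to $\pi\lambda\sin\bar\tau/\sinh(\pi\lambda/2)$. The leading energy change is thus $-W\sin\bar\tau$. Together with (20), this gives map (5) with

$$e_1=O\Big(\varepsilon\ln\frac1\varepsilon\Big),\qquad e_2=O(\lambda\varepsilon)\Big(\ln\frac1\varepsilon+|\ln z'|\Big).$$

For $\varepsilon\le\lambda^2$ these are the bounds required in (E1).

We must also check that the next top is reached. Fix $\bar\tau$, and lower the energy at the bottom continuously from a large multiple of $\varepsilon$. At that initial value the pendulum passes the top, since $E$ changes by only $O(\varepsilon\lambda)$. Passage is an open condition, and by (19) it can cease only when the top energy tends to zero. By (21), this cannot happen while the predicted top energy exceeds the error term.

Finally, for fixed $w>0$, the phase at the next bottom is a continuous degree-one function of the phase at the top. So every initial point $(\theta,z)$ used in Section 6 is realized by a trajectory.

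### Condition (E2)

Let $z$ range over a small fixed complex neighbourhood of a compact subset of $(0,\infty)$, and let the initial phase satisfy $|\operatorname{Im}\tau|\le1$. Then $|p_0|^2$ is comparable to $|w|+u^2$, and $\operatorname{Im}\int d\varphi/p_0$ is bounded. Also $\varepsilon\ln(1/|w|)\to0$. So $\tau$ stays in a fixed strip, and (19)–(21) remain valid.

In the variables $(\tau,AE/W)$, each half-turn map is therefore analytic on a fixed complex domain. It is $o(\lambda)$-close there to the composition of two shears given by the leading terms of (20) and (21). The inverse function theorem shows that $(\theta,z)$ are coordinates on the top section, and Cauchy's estimates give (E2).

### Conditions (E3) and (E4)

On the top section, $H$ equals $w$ plus a function of $\tau$. By the Poincaré–Cartan theorem, the return map preserves $\oint w\,d\tau$, which gives (E3). An invariant curve of this map that encircles the cylinder sweeps out a border of (1), so the curves of Section 5 bound $w_b$ from above.

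Conversely, a border of (1) is a compact subset of $\{p>0\}$. Points of the top section with small enough $w$ lie below it, and points with $w$ greater than its maximum on that section lie above it. Trajectories cannot cross an invariant torus, which gives (E4). Theorem 3 follows. ∎

## 8. Conclusions

The adiabatic limit of the layer width has been determined for all values of $c$. Away from resonances it is the estimate of [5], and at integer resonances it is the peak of [3, 4]. Both now have proofs.

Between the integer peaks there is a further peak at every rational value of $c/2\pi$, given by (9) for the map and by (10) for the pendulum. Its relative height $P_q/2$ depends only on the denominator $q$. It is about $1.311$ for $q=2$, and its excess over 1 is of exact order $q^{-2}$. For odd $q\ge3$, the width beyond the peak falls below the non-resonant level.

The results are asymptotic as $\lambda\to0$, and no rate of convergence is claimed. They locate the invariant curves that bound the layer, but do not address the measure of the chaotic orbits inside it. For the continuous system, only the rotational side of the separatrix has been treated.

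## References

1. B. V. Chirikov, Phys. Rep. **52**, 263 (1979).
2. I. I. Shevchenko, Marginal resonances and intermittent behaviour in the motion in the vicinity of a separatrix, Phys. Scripta **57**, 185 (1998); arXiv:1605.08986.
3. S. M. Soskin and R. Mannella, Maximal width of the separatrix chaotic layer, Phys. Rev. E **80**, 066212 (2009); arXiv:0908.0459.
4. I. I. Shevchenko, Width of the chaotic layer: maxima due to marginal resonances, arXiv:1312.5564.
5. I. I. Shevchenko, The width of a chaotic layer, Phys. Lett. A **372**, 808 (2008); arXiv:1312.7099.
6. V. V. Vecheslavov, Chaotic layer of a nonlinear resonance under low-frequency perturbation, Zh. Tekh. Fiz. **72**, no. 2 (2002), in Russian.
7. T. Ahn, G. Kim and S. Kim, Analysis of the separatrix map in Hamiltonian systems, Physica D **89**, 315 (1996).
8. D. Treschev, Width of stochastic layers in near-integrable two-dimensional symplectic maps, Physica D **116**, 21 (1998).
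9. R. Ortega, Boundedness in a piecewise linear oscillator and a variant of the small twist theorem, Proc. London Math. Soc. **79**, 381 (1999).
10. R. Ortega, Invariant curves of mappings with averaged small twist, Adv. Nonlinear Stud. **1**, 14 (2001).
11. J. Moser, On invariant curves of area-preserving mappings of an annulus, Nachr. Akad. Wiss. Göttingen, Math.-Phys. Kl. II, 1 (1962).
12. C. L. Siegel and J. K. Moser, *Lectures on Celestial Mechanics* (Springer, 1971), §§32–34.
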